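\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\lambda}
\newcommand{\bn}{\binom{n+d-1}{d}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rees' theorem at every finite level]{Rees' theorem at every finite level, epsilon multiplicity and reduction criteria}
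\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an ideal in a formally equidimensional local ring $(R,\mm)$ of dimension $d\geq1$. We show that Rees' multiplicity theorem is the limit of sharp inequalities which hold for each power separately. For any (not necessarily Noetherian) graded family $\{I_n\}$ with $J\subset I_1$, the lengths $\lm(I_n/I_n\cap\ov{J^n})$, if finite, converge to their supremum after division by $\bn$. In particular $\lm(H^0_\mm(R/\ov{J^n}))\leq\varepsilon(J)\bn$ for all $n$, and in an analytically unramified ring the epsilon multiplicity $\varepsilon(J)$ is the least constant with this property. If $I_n=I^n$ or $I_n=\ov{I^n}$, the normalized lengths are nondecreasing, and they satisfy no further linear inequality. Hence a single inequality $\lm(I^n/J^n)<\bn$ forces $J$ to be a reduction of $I$. We deduce reduction criteria in terms of the multiplicity function $e(I^n/J^n)$.
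\end{abstract}

\maketitle

\section{introduction}

Let $(R,\mm)$ be a Noetherian local ring of dimension $d\geq1$. We write $\lm$ for length, $\ov J$ for the integral closure of an ideal $J$ and $l(J)$ for its analytic spread. Suppose $J\subset I$ and $\lm(I/J)<\infty$. By the work of Amao \cite{Am} and Rees \cite{Rees}, the \emph{Rees function} $\lm(I^n/J^n)$ is eventually a polynomial of degree at most $d$. So the limit
$$e(I/J)=\lim_{n\to\infty}d!\,\lm(I^n/J^n)/n^d$$
exists. For $\mm$-primary ideals it is $e(J)-e(I)$.

\begin{theorem}[Rees, {\cite[Theorem 2.1]{Rees}}]\label{classical}
If $R$ is formally equidimensional, then $e(I/J)=0$ exactly when $J$ is a reduction of $I$.
\end{theorem}

Much work has gone into replacing powers by more general families. Cutkosky \cite{C2014} established the existence of the corresponding limits for a large class of graded families in analytically unramified rings. Sarkar \cite{Sa} extended Theorem \ref{classical} to Noetherian filtrations, and one of its implications to non-Noetherian ones. See \cite{C2026} for families of $\mm$-primary ideals in arbitrary local rings. The basic non-Noetherian example is the family of saturated powers, which gives the \emph{epsilon multiplicity} of Ulrich and Validashti \cite{UV},
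$$\varepsilon(J)=\limsup_{n\to\infty}d!\,\lm\big(H^0_\mm(R/J^n)\big)/n^d .$$
This number can be irrational \cite{CHST}. In analytically unramified rings it is a limit \cite{C2014}, and also a limit of suitably scaled Amao multiplicities \cite{CL}.

These theorems are asymptotic, and one may ask \emph{what a single length says about the limit}. For $n=1$ and integrally closed $\mm$-primary ideals, Ma, Quy and Smirnov proved $e(J)\geq\lm(R/J)$ in \cite{MQS1} and studied its relative form $e(J)-e(I)\geq\lm(I/J)$ in \cite{MQS2}. We give a sharp answer for every $n$, for ideals which need not be $\mm$-primary and for families which need not be Noetherian. \emph{From now on $(R,\mm)$ is formally equidimensional of dimension $d\geq1$.}

\begin{theorem}[=Theorem \ref{main}]
Let $J$ be an ideal and $\{I_n\}$ a graded family of ideals with $J\subset I_1$. Suppose $H(n)=\lm(I_n/I_n\cap\ov{J^n})$ is finite for all $n$. Then
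$$\lim_{n\to\infty}\frac{d!\,H(n)}{n^d}\quad\text{exists in $[0,\infty]$ and equals}\quad\sup_{n\geq1}\frac{H(n)}{\bn}.$$
\end{theorem}

Thus the limit controls the failure of integral dependence in every degree, with the best possible constant. For ideals $K\supset J^n$ this gives a relative form of Lech's inequality (Corollary \ref{lech}). For saturated powers it gives the following.

\begin{theorem}[=Theorem \ref{eps}]
For every ideal $J$ and every $n\geq1$,
$$\lm\big(H^0_\mm(R/\ov{J^n})\big)\leq\varepsilon(J)\bn .$$
If $R$ is analytically unramified, then $\varepsilon(J)$ is the least number for which all these inequalities hold.
\end{theorem}

For powers of an ideal more is true. Herzog, Puthenpurakal and Verma \cite{HPV} showed, for $R$ analytically unramified, that $\lm(\ov{I^n}/\ov{J^n})$ is eventually a polynomial of degree $d$ when $J$ is not a reduction of $I$. We prove that this growth takes place at every step.

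\begin{theorem}[see Theorem \ref{mono}]
Let $J\subset I$ be ideals with $\lm(I/I\cap\ov J)<\infty$. Then the sequences
$$\lm(\ov{I^n}/\ov{J^n})\Big/\bn\qquad\text{and}\qquad\lm(I^n/I^n\cap\ov{J^n})\Big/\bn$$
are nondecreasing for $n\geq1$.
\end{theorem}

Every nondecreasing, eventually constant sequence of positive integers occurs as the first of these sequences (Example \ref{all}). Comparing the first term with the $n$th, we obtain a finite form of Theorem \ref{classical}.

\begin{corollary}[see Corollary \ref{single}]
Let $J\subset I$ be ideals with $\lm(I/J)<\infty$. Then $J$ is a reduction of $I$ if and only if $\lm(I^n/J^n)<\bn$ for some $n\geq1$.
\end{corollary}

Ciuperc\u{a} \cite{Ci} and Sarkar \cite{Sa} characterized reductions of equimultiple ideals, and of certain ideals of analytic deviation one, by the degree of the multiplicity function $e(I^n/J^n)$. Theorem \ref{mult} gives a criterion of this kind in any analytic deviation which uses only one value of the function.

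The proofs pass to leading forms along Rees valuations, and then to leading exponents at the generic point of $\mathbb P^{d-1}$. The second step and the counting of exponents by volumes are borrowed from the theory of Okounkov bodies \cite{LM,KK,C2014}. The exact constant comes from Jensen's inequality for Bernstein polynomials. This is the toric form of the Chow semistability of projective space; the link between semistability and Lech's inequality is due to Mumford \cite{Mu}. The correspondence between adjacent ideals and points on blowups, used in Section 4, goes back to Watanabe \cite{Wa} (see also \cite{MQS2}).

Our results require the smaller family to consist of the powers of an ideal. Example \ref{limits} shows that some such restriction is needed. We do not settle whether the epsilon function is monotone (Question \ref{ques}).

\section{graded algebras finite over a polynomial ring}

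In this section we prove the two inequalities on which everything rests. Let $k$ be a field and $P=k[Y_1,\ldots,Y_d]$ with $\deg Y_i=1$. We call a nonzero graded $P$-algebra $A=\bigoplus_{s\in\frac1N\NN}A_s$ \emph{admissible} if it is reduced, and finite and torsion-free as a $P$-module. Fix such an algebra.

Put $u_j=Y_j/Y_1$ for $2\leq j\leq d$, and let $D$ be the localization of $A$ at the nonzero homogeneous elements of $P$. Then $A\subset D$, and $D$ is reduced and finite over $k(u)[Y_1^{\pm1}]$. So $D_0$ is a finite product of fields $k_\nu$, and correspondingly $D=\prod_\nu D_\nu$. If $x\in D_\nu$ is nonzero of degree $s$, then $x^N/Y_1^{Ns}$ is a nonzero element of $k_\nu$, so $x$ is a unit of $D_\nu$. Therefore
$$D_\nu=k_\nu[T_\nu^{\pm1}],\qquad\deg T_\nu=1/N_\nu$$
for some integer $N_\nu\geq1$. Let $f_\nu=[k_\nu:k(u)]$.

Take variables $\xi_2,\ldots,\xi_d$. Let $k'=k(\xi)$ and write $V'=V\otimes_kk'$ for a $k$-vector space $V$. With $\eta_j=u_j-\xi_j$ we have $A[\xi]\subset D[\xi]=D[\eta]$. A nonzero $\phi\in k[\xi]$ has the invertible constant term $\phi(u)$ as a polynomial in $\eta$. Hence we get an embedding $A'\subset D[[\eta]]$.

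Order $\NN^{d-1}$ by total degree $|\beta|$ and then lexicographically. A nonzero $g\in A'_s$ has a lowest term $c\,\eta^\beta$ with $0\neq c\in D_s$. We call $\beta$ the \emph{exponent} and $c$ the \emph{leading coefficient} of $g$. For a subspace $V\subset A_s$, let $V_\beta\subset D_s$ consist of $0$ and the leading coefficients of the elements of $V'$ of exponent $\beta$. It is a vector space over $k(u)\cong k'$. Filtering $V'$ by exponents gives
\begin{equation}\label{count}
\dim_kV=\sum_\beta\dim_{k(u)}V_\beta .
\end{equation}
The linear forms $Z_1=Y_1$ and $Z_j=Y_j-\xi_jY_1=Y_1\eta_j$ $(j\geq2)$ generate $P'$. Multiplication by $Z_1$ preserves the exponent, and multiplication by $Z_j$ adds the unit vector $e_j$ to it. Both multiply the leading coefficient by the unit $Y_1$. If $d=1$ there are no variables $u,\xi,\eta$, and what follows remains valid.

\begin{lemma}\label{simplex}
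The exponent $\beta$ of a nonzero $g\in A'_s$ satisfies $|\beta|\leq s$.
\end{lemma}

\begin{proof}
Clearing denominators, we may assume $g\in A_s[\xi]$. As $D$ is reduced, $g^N$ has exponent $N\beta$, so we may also assume $s\in\NN$. Let $b=|\beta|$. Let $T^m+c_1T^{m-1}+\cdots+c_m$ be the characteristic polynomial of multiplication by $g/Y_1^s$ on the free $k(u)[\xi]$-module $D_0[\xi]$. Since $g/Y_1^s\in(\eta)^bD_0[\xi]$, we have $c_i\in(\eta)^{ib}k(u)[\xi]$.

The element $g$ satisfies a monic equation over $P[\xi]$, and so do the eigenvalues of multiplication by $g$. Up to sign, the $c_iY_1^{is}$ are the elementary symmetric functions of these eigenvalues. As $P[\xi]$ is normal, $c_iY_1^{is}\in P_{is}[\xi]$. So $c_i\in k[u,\xi]$ has degree at most $is$ in $u$. Substituting $u=\xi+\eta$, it is a polynomial in $\eta$ over $k[\xi]$ of degree at most $is$.

The ideal $(\eta)^{ib}$ of $k[u,\xi]$ is $(\eta)$-primary and $(\eta)\cap k[u]=0$. Hence $c_i\in(\eta)^{ib}k[u,\xi]$. If $b>s$, then every $c_i$ vanishes and $g$ is nilpotent, which is impossible in $D[\xi]$.
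\end{proof}

For $A=P$ the next result is a well-known consequence of Macaulay's theorem; compare \cite[Theorem 2.1]{BS}.

\begin{proposition}\label{growth}
Let $V\subset A_s$ be a subspace and $j=\lfloor s\rfloor$. Then
$$(j+1)\dim_kP_1V\geq(j+d)\dim_kV .$$
\end{proposition}

\begin{proof}
Let $v_\beta=\dim V_\beta$ and $w_\beta=\dim(P_1V)_\beta$. By Lemma \ref{simplex}, $v_\beta=0$ for $|\beta|>j$. Multiplication by the $Z_i$ gives $w_\beta\geq v_\beta$, and $w_\beta\geq v_{\beta-e_i}$ if $\beta_i>0$. So for $|\beta|\leq j+1$,
$$(j+1)w_\beta\geq(j+1-|\beta|)\,v_\beta+\sum_{i=2}^d\beta_i\,v_{\beta-e_i}.$$
Sum over $\beta$. The total coefficient of $v_\beta$ on the right is $(j+1-|\beta|)+\sum_{i=2}^d(\beta_i+1)=j+d$. Now apply \eqref{count}.
\end{proof}

Let $\Delta=\{(x_2,\ldots,x_d)\in\RR_{\geq0}^{d-1}:|x|\leq1\}$.

\begin{lemma}\label{jensen}
Let $n\geq1$ and let $h$ be a continuous concave function on $n\Delta$. Then
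$$\sum_{\beta\in n\Delta\cap\ZZ^{d-1}}h(\beta)\leq\bn\frac{d!}{n^d}\int_{n\Delta}h .$$
\end{lemma}

\begin{proof}
Put $x_1=1-|x|$, $\beta_1=n-|\beta|$ and $B_\beta(x)=\frac{n!}{\beta_1!\cdots\beta_d!}x_1^{\beta_1}\cdots x_d^{\beta_d}$. For $x\in\Delta$ these numbers are nonnegative, $\sum_\beta B_\beta(x)=1$ and $\sum_\beta B_\beta(x)\beta=nx$. By concavity, $\sum_\beta B_\beta(x)h(\beta)\leq h(nx)$. Integrate over $\Delta$, using $\int_\Delta B_\beta=n!/(n+d-1)!$.
\end{proof}

\begin{proposition}\label{gradedlech}
Let $n\geq1$ and let $\fa$ be a homogeneous ideal of $A$ containing $P_n$. Then for every constant $c\geq0$,
$$\sum_{s<n}\dim_k\fa_s\ \leq\ \bn\liminf_{r\to\infty}\frac{d!}{(nr)^d}\sum_{s<nr-c}\dim_k(\fa^r)_s .$$
\end{proposition}

\begin{proof}
For each $\nu$, let $\Sigma_\nu$ be the set of pairs $(s,\beta)$ with $s\leq n$ such that $(\fa_s)_\beta$ has nonzero projection to $D_\nu$. It is a finite subset of the lattice $\Lambda_\nu=\frac1{N_\nu}\ZZ\times\ZZ^{d-1}$. By Lemma \ref{simplex} it lies in the cone
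$$\sigma=\{(s,\beta)\in\RR\times\RR^{d-1}_{\geq0}:|\beta|\leq s\}.$$
The monomials of degree $n$ in the $Z_i$ show that $\Sigma_\nu$ contains $(n,\beta)$ for all $\beta\in n\Delta\cap\ZZ^{d-1}$. So its convex hull has the form
$$C_\nu=\{(s,\beta):\beta\in n\Delta,\ n-h_\nu(\beta)\leq s\leq n\},$$
with $h_\nu\geq0$ concave and continuous. For each $\beta$, at most $N_\nu h_\nu(\beta)$ points $(s,\beta)\in\Sigma_\nu$ have $s<n$. Also $\dim_{k(u)}(D_\nu)_s\leq f_\nu$. So \eqref{count} and Lemma \ref{jensen} give
\begin{equation}\label{upper}
\sum_{s<n}\dim_k\fa_s\leq\sum_\nu f_\nu N_\nu\sum_\beta h_\nu(\beta)\leq\bn\frac{d!}{n^d}\sum_\nu f_\nu N_\nu\vol(C_\nu).
\end{equation}

\noindent\textbf{Claim:} For each $\nu$ there is $q_\nu\in\RR^d$ such that $((\fa^r)_s)_\beta\supset(D_\nu)_s$ for all $r\geq1$ and all $(s,\beta)\in\Lambda_\nu\cap(q_\nu+rC_\nu)$.

\smallskip
\noindent\textbf{Proof of the claim:} Write $\Sigma_\nu=\{p_1,\ldots,p_t\}$. Choose homogeneous $g_i\in\fa'$ whose degree and exponent are given by $p_i$ and whose leading coefficient has nonzero component in $D_\nu$. Choose a homogeneous basis $\{b_l\}$ of $D_\nu$ over $k(u)[Y_1^{\pm1}]$. After clearing denominators we may assume $b_l\in A\cap D_\nu$. Since $\sigma$ has nonempty interior, there is $q_\nu$ with
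$$q_\nu-\sum_i\theta_ip_i-(\deg b_l,0)\in\sigma\quad\text{for all $l$ and all }\theta_i\in[0,1].$$
Let $(s,\beta)=q_\nu+\sum\tau_ip_i\in\Lambda_\nu$, where $\tau_i\geq0$ and $\sum\tau_i=r$. The element $g=\prod g_i^{\lceil\tau_i\rceil}$ lies in $(\fa')^r$. Put $(s_0,\beta_0)=\sum\lceil\tau_i\rceil p_i$. As $D_\nu$ is a domain, the component of $g$ in $D_\nu[[\eta]]$ has lowest term $\gamma\eta^{\beta_0}$ for some nonzero $\gamma\in(D_\nu)_{s_0}$.

Exactly $f_\nu$ of the $b_l$ satisfy $\deg b_l\equiv s-s_0\pmod\ZZ$. For each of them, $(s,\beta)-(s_0,\beta_0)-(\deg b_l,0)$ lies in $\sigma\cap\ZZ^d$, so it is the degree and exponent of a monomial $\mu_l$ in the $Z_i$. Then $g\,b_l\,\mu_l\in(\fa')^r$ has degree $s$ and exponent $\beta$. Its leading coefficient is $\gamma\,b_lY_1^{\deg\mu_l}$, and these coefficients form a basis of $(D_\nu)_s$ over $k(u)$. This proves the claim.

\smallskip
The number of points of $\Lambda_\nu\cap(q_\nu+rC_\nu)$ with $s<nr-c$ is $N_\nu\vol(C_\nu)r^d+O(r^{d-1})$. The $D_\nu$ are distinct factors of $D$, so the claim and \eqref{count} give
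$$\sum_{s<nr-c}\dim_k(\fa^r)_s\geq r^d\sum_\nu f_\nu N_\nu\vol(C_\nu)-O(r^{d-1}).$$
Together with \eqref{upper}, this proves the proposition.
\end{proof}

\section{a sharp form of rees' theorem for filtrations}

In this section we apply Proposition \ref{gradedlech} to graded families, that is, to families of ideals $\{I_n\}_{n\geq0}$ with $I_0=R$ and $I_mI_n\subset I_{m+n}$. We first explain how admissible algebras arise.

Let $(S,\nn,k)$ be a formally equidimensional local ring of dimension $d\geq1$ and let $Q=(a_1,\ldots,a_d)\subset\nn$. Let $\widetilde S$ be the product of the integral closures of the domains $S/\pp$, where $\pp$ runs over the minimal primes not containing $Q$. We use the following facts about the finitely many Rees valuations $v$ of the ideals $Q(S/\pp)$, normalized by $v(Q)=1$. See \cite[Sections 10.2 and 10.4]{SH}.
\begin{enumerate}
\item[(R1)] An element $g$ of the integral closure of $S/\pp$ is integral over $Q^m(S/\pp)$ if and only if $v(g)\geq m$ for all Rees valuations $v$ of $Q(S/\pp)$.
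\item[(R2)] The ring of $v$ is a localization of the integral closure of some $(S/\pp)[Q/a_i]$. If $v$ is centered on $\nn$, its residue field has transcendence degree $d-1$ over $k$.
\end{enumerate}

Let $\mathcal V$ be the set of those $v$ which are centered on $\nn$, and suppose it is nonempty. All values lie in $\frac1N\ZZ$ for some $N$. Put
$$\omega(g)=\min_{v\in\mathcal V}v(g)\quad(g\in\widetilde S),\qquad G=\prod_{v\in\mathcal V}\gr_v,$$
where $\gr_v=\bigoplus_s\{v\geq s\}/\{v>s\}$ is the graded ring of $v$ on its field. Each $\gr_v$ is a domain containing $k$. If $\omega(g)\geq s$, then $g$ has a class $[g]_s\in G_s$, and $[g]_s[g']_{s'}=[gg']_{s+s'}$.

Let $Y_i=[a_i]_1$ and $P=k[Y_1,\ldots,Y_d]$. By (R2), for $v\in\mathcal V$ the residue field of $v$ is algebraic over the field generated by the $d-1$ residues of $a_j/a_i$, $j\neq i$. So these residues are algebraically independent. Hence $Y_1,\ldots,Y_d$ are algebraically independent in each $\gr_v$.

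\begin{lemma}\label{adm}
Consider finitely many classes $[g]_s$, where $g\in\widetilde S$, $s\in\frac1N\NN$ and $v(g)\geq s$ for all Rees valuations $v$ of $Q$. The $P$-subalgebra of $G$ which they generate is admissible.
\end{lemma}

\begin{proof}
By (R1), in each factor of $\widetilde S$ the element $g^N$ satisfies a monic equation whose $i$th coefficient $c_i$ lies in $Q^{iNs}$. Since $[c_i]_{iNs}\in P$, the class $[g]_s$ is integral over $P$. So the subalgebra is finite over $P$. It is reduced and torsion-free because $G$ is a product of domains containing $P$.
\end{proof}

The extension $R\to R[X]_{\mm R[X]}$ preserves formal equidimensionality and lengths. It commutes with finite intersections and with integral closure of ideals \cite[Section 8.4]{SH}. So in the proofs of Theorems \ref{main} and \ref{mono} we may assume that $k=R/\mm$ is infinite. Then every proper ideal has a reduction generated by $d$ elements.

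\begin{theorem}\label{main}
Let $J$ be an ideal of $R$ and $\{I_n\}$ a graded family of ideals with $J\subset I_1$. Suppose $H(n)=\lm(I_n/I_n\cap\ov{J^n})$ is finite for all $n$. Then
$$\lim_{n\to\infty}\frac{d!\,H(n)}{n^d}\quad\text{exists in $[0,\infty]$ and equals}\quad\sup_{n\geq1}\frac{H(n)}{\bn}.$$
\end{theorem}

\begin{proof}
We may assume $J\neq R$. Apply the construction above to $S=R$ and a reduction $Q=(a_1,\ldots,a_d)$ of $J$. Let $g\in I_n$. Then $\mm^tg\subset\ov{J^n}=\ov{Q^n}$ for some $t$. So $g$ lies in every minimal prime containing $Q$, and $v(g)\geq n$ for every Rees valuation $v\notin\mathcal V$. If $\mathcal V$ is empty, then $H=0$ by (R1) and we are done. Otherwise (R1) shows that $g\in\ov{J^n}$ if and only if $\omega(g)\geq n$.

For $0\leq s<n$ put $V_{n,s}=\{[g]_s:g\in I_n,\ \omega(g)\geq s\}$. Filtering $I_n$ by $\omega$ gives
$$H(n)=\sum_{s<n}\dim_kV_{n,s}.$$
Since $Y_1V_{n,s}\subset V_{n+1,s+1}$ and $Y_1$ is a nonzerodivisor in $G$, the function $H$ is nondecreasing.

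Fix $n\geq1$. By Lemma \ref{adm}, the $P$-algebra $A$ generated by the $V_{n,s}$ with $s<n$ is admissible. Let $\fa$ be the ideal of $A$ generated by these spaces and $P_n$. Every homogeneous element of $A$ is the class of an element of $R$. As $Q^n\subset I_n$, every element of $(\fa^r)_s$ is of the form $[g]_s$ with $g\in I_n^r$. Moreover $\omega\geq m$ on $\ov{J^m}$. So for integers $c\geq0$ and $r>c/n$,
$$\sum_{s<nr-c}\dim_k(\fa^r)_s\leq\lm\big(I_n^r/I_n^r\cap\ov{J^{nr-c}}\big).$$
Since $V_{n,s}\subset\fa_s$, Proposition \ref{gradedlech} yields
\begin{equation}\label{key}
\frac{H(n)}{\bn}\leq\liminf_{r\to\infty}\frac{d!}{(nr)^d}\,\lm\big(I_n^r/I_n^r\cap\ov{J^{nr-c}}\big).
\end{equation}
Take $c=0$. As $I_n^r\subset I_{nr}$ and $H$ is nondecreasing,
$$\frac{H(n)}{\bn}\leq\liminf_{r\to\infty}\frac{d!\,H(nr)}{(nr)^d}=\liminf_{m\to\infty}\frac{d!\,H(m)}{m^d}.$$
This holds for all $n$, and $\bn\sim n^d/d!$. So the supremum, the lower limit and the upper limit all coincide.
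\end{proof}

\begin{corollary}\label{lech}
\begin{enumerate}
\item Let $\{I_n\}$ be a graded family with $J\subset I_1$ and $\lm(I_n/J^n)<\infty$ for all $n$. Then for all $n\geq1$,
$$\lm(I_n/I_n\cap\ov{J^n})\leq\bn\liminf_{m\to\infty}\frac{d!\,\lm(I_m/J^m)}{m^d}.$$
In particular, if this lower limit is zero, then $\bigoplus I_n$ is integral over $\bigoplus J^n$.
\item If $K\supset J^n$ and $\lm(K/J^n)<\infty$, then
$$\lm(K/K\cap\ov{J^n})\leq\bn\frac{e(K/J^n)}{n^d}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
(1) follows from Theorem \ref{main}, since $H(m)\leq\lm(I_m/J^m)$. For (2), apply (1) to the graded family $I_{nr+i}=K^rJ^i$, $0\leq i<n$.
\end{proof}

Let $R$ be regular and $J=\mm$. Then (2) says that $\bn e(K)\leq n^d\lm(R/K)$ whenever $\mm^n\subset K\subset\mm$. As $n\to\infty$ this becomes Lech's inequality $e(K)\leq d!\,\lm(R/K)$ \cite{Le}.

\begin{theorem}\label{eps}
For every ideal $J$ of $R$ and every $n\geq1$,
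$$\lm\big(H^0_\mm(R/\ov{J^n})\big)\leq\varepsilon(J)\bn .$$
If $R$ is analytically unramified, then $\varepsilon(J)=\sup_{n\geq1}\lm\big(H^0_\mm(R/\ov{J^n})\big)\big/\bn$.
\end{theorem}

\begin{proof}
The ideals $I_n=\ov{J^n}:\mm^\infty$ form a graded family with $H(n)=\lm(H^0_\mm(R/\ov{J^n}))$. Fix $n$. As $J^n$ is a reduction of $\ov{J^n}$, there is $b$ with $(\ov{J^n})^r\subset J^{n(r-b)}$ for all $r\geq b$. So $I_n^r\subset J^{n(r-b)}:\mm^\infty$, and therefore
$$\lm\big(I_n^r/I_n^r\cap\ov{J^{n(r-b)}}\big)\leq\lm\big(H^0_\mm(R/J^{n(r-b)})\big).$$
The first assertion now follows from \eqref{key} with $c=nb$.

Let $R$ be analytically unramified. By a theorem of Rees \cite[Chapter 9]{SH}, $\bigoplus\ov{J^n}$ is a finite module over $\bigoplus J^n$. So $\bigoplus H^0_\mm(\ov{J^n}/J^n)$ is a finite module over $\bigoplus J^n/\mm^tJ^n$ for some $t$. This ring has dimension $l(J)\leq d$, whence $\lm(H^0_\mm(\ov{J^n}/J^n))=O(n^{d-1})$. By left exactness, $\lm(H^0_\mm(R/J^n))\leq H(n)+O(n^{d-1})$. So $\varepsilon(J)$ is at most the supremum, which is the remaining inequality.
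\end{proof}

\begin{example}\label{limits}
(1) Let $R$ be regular, $J=\mm$ and $I_n=R$. Then $H(n)=\bn$ and $\varepsilon(\mm)=1$. So the binomial coefficient in Theorems \ref{main} and \ref{eps} cannot be decreased for any $n$.

(2) Let $R=k[[x]]$, $J=(x)$ and $I_n=(x^{\lceil n/2\rceil})$. Then $H(n)/n=\lfloor n/2\rfloor/n$. So the convergence in Theorem \ref{main} need not be monotone.

(3) The powers of $J$ cannot be replaced by an arbitrary filtration; compare the example in \cite[Section 2]{Sa}. In $k[[x]]$ the ideals $J_n=(x^{n+1})\subset I_n=(x^n)$, $n\geq1$, are integrally closed. Here $\lm(I_n/J_n)=1$ for all $n$, although $\lm(I_n/J_n)/n\to0$.
\end{example}

\section{monotonicity of the rees function}

In this section we show that for powers of an ideal the convergence in Theorem \ref{main} is monotone. We then describe which sequences occur. The next theorem applies in particular to $M_n=I^n$ and to $M_n=\ov{I^n}$.

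\begin{theorem}\label{mono}
Let $J\subset I$ be ideals of $R$ with $\lm(I/I\cap\ov J)<\infty$. Let $M_n\subset\ov{I^n}$ be ideals with $IM_n\subset M_{n+1}$ for all $n\geq1$. Then $H(n)=\lm(M_n/M_n\cap\ov{J^n})$ is finite and
$$n\,H(n+1)\geq(n+d)\,H(n)\qquad\text{for all }n\geq1 .$$
Equivalently, $H(n)/\bn$ is nondecreasing.
\end{theorem}

\begin{proof}
The ideals $\ov{I^n}$ and $\ov{J^n}$ agree on the punctured spectrum, so $H(n)$ is finite.

\smallskip
\noindent\textbf{Step 1: reduction to adjacent ideals.} Put $L_0=I\cap\ov J$. If $L_i\neq I$, choose $x_i\in I\setminus L_i$ with $\mm x_i\subset L_i$, and put $L_{i+1}=I\cap\ov{L_i+(x_i)}$. The process ends with $L_t=I$. Since $L_i=I\cap\ov{L_i}$, we have $x_i\notin\ov{L_i}$. Also $\ov{L_0^n}=\ov{J^n}$ and $\ov{L_{i+1}^n}=\ov{(L_i+(x_i))^n}$. Now
$$H(n)=\sum_{i<t}\lm\big((M_n\cap\ov{L_{i+1}^n})/(M_n\cap\ov{L_i^n})\big),$$
and the family $M_n\cap\ov{L_{i+1}^n}$ satisfies the hypotheses for the pair $L_i\subset L_i+(x_i)$. The inequality to be proved is linear in $H$. So we may assume
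$$I=J+(x),\qquad\mm x\subset J,\qquad x\notin\ov J .$$

\noindent\textbf{Step 2: a point on the blowup.} Let $B=R[J/x]\subset R_x$ and $\mathfrak M=(J/x)B$. Then $\mm B\subset\mathfrak M$. If $1\in\mathfrak M$, clearing denominators would give an equation of integral dependence of $x$ over $J$. So $\mathfrak M$ is a maximal ideal with residue field $k$. Put $S=B_{\mathfrak M}$.

Each quotient of $B$ by a minimal prime is a finitely generated birational extension of $R/\pp$, for a minimal prime $\pp$ of $R$. By Ratliff's theorems and the dimension formula \cite[Appendix B]{SH}, $S$ is formally equidimensional of dimension $d$.

Let $(y_1,\ldots,y_d)$ be a reduction of $J$. The elements $a_i=y_i/x$ generate a reduction $Q$ of $\mathfrak MS$. Apply the construction of Section 3 to $S$ and $Q$. Here all Rees valuations of $Q$ belong to $\mathcal V$. For $g\in\ov{I^n}$, the element $g/x^n$ is integral over $B$ because $IB=xB$. So it defines an element of $\widetilde S$.

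\smallskip
\noindent\textbf{Claim:} $g\in\ov{I^n}$ lies in $\ov{J^n}$ if and only if $\omega(g/x^n)\geq n$.

\smallskip
\noindent\textbf{Proof of the claim:} If $g\in\ov{J^n}$, then $g/x^n$ is integral over $\mathfrak M^n$, so $\omega(g/x^n)\geq n$. Conversely, suppose $\omega(g/x^n)\geq n$. Let $\pp$ be a minimal prime of $R$ and let $W\supset R/\pp$ be a valuation ring of its fraction field. By the valuative criterion it suffices to show $g\in J^nW$. If $x\in JW$, then $g\in I^nW=J^nW$. Otherwise $x\neq0$ in $W$ and $J/x$ lies in the maximal ideal of $W$. So $W$ contains the quotient of $S$ by a minimal prime. By (R1), $g/x^n\in Q^nW$, and again $g\in J^nW$.

\smallskip
\noindent\textbf{Step 3: counting leading forms.} For $0\leq s<n$ put
$$V_{n,s}=\{[g/x^n]_s:g\in M_n,\ \omega(g/x^n)\geq s\},\qquad v_{n,s}=\dim_kV_{n,s}.$$
By the claim, $H(n)=\sum_{s<n}v_{n,s}$. Multiplying $g$ by $x$, respectively by the $y_i$, we get
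$$V_{n,s}\subset V_{n+1,s},\qquad P_1V_{n,s}\subset V_{n+1,s+1}.$$
By Lemma \ref{adm}, the $V_{n,s}$ with $s<n$ lie in an admissible algebra, so Proposition \ref{growth} applies to them. Let $0\leq s<n+1$ and $j=\lfloor s\rfloor$. Splitting $n=(n-j)+j$, we obtain
$$n\,v_{n+1,s}\geq(n-j)\,v_{n,s}+(j+d-1)\,v_{n,s-1},$$
where the first term is omitted if $j=n$ and the second if $j=0$. Sum over $s$. For $s<n$, the total coefficient of $v_{n,s}$ on the right is $(n-j)+(j+d)=n+d$. Hence $nH(n+1)\geq(n+d)H(n)$.
\end{proof}

\begin{corollary}\label{single}
Let $J\subset I$ be ideals of $R$ with $\lm(I/J)<\infty$. Then for all $n\geq1$,
$$\lm(I/I\cap\ov J)\bn\leq\lm(I^n/I^n\cap\ov{J^n})\leq e(I/J)\bn .$$
Moreover the following are equivalent.
\begin{enumerate}
\item $J$ is a reduction of $I$.
\item $\lm(I^n/J^n)=O(n^{d-1})$.
\item $\lm(I^n/J^n)<\bn$ for some $n\geq1$.
\end{enumerate}
\end{corollary}

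\begin{proof}
The inequalities follow from Theorem \ref{mono} with $M_n=I^n$, since $H(n)\leq\lm(I^n/J^n)$. If (1) holds, then $\bigoplus I^n/J^n$ is a finite module over $\bigoplus J^n/\mm^tJ^n$ for some $t$, which gives (2). Clearly (2) implies (3). If (3) holds, the first inequality forces $I\subset\ov J$.
\end{proof}

By Nakayama's lemma, $J$ is a reduction of $I$ exactly when $J+\mm I$ is. So for \emph{arbitrary} ideals $J\subset I$, the ideal $J$ is a reduction of $I$ if and only if $\lm(I^n/(J+\mm I)^n)<\bn$ for some $n$.

The next example shows that Theorem \ref{mono} gives all the linear inequalities satisfied by the functions $\lm(\ov{I^n}/\ov{J^n})$ in dimension $d$, apart from nonnegativity.

\begin{example}\label{all}
Let $\rho_1\leq\rho_2\leq\cdots$ be positive integers with eventual value $e$. Put $m_i=\min\{n:\rho_n\geq i\}$ for $1\leq i\leq e$, and choose $N\geq m_e$. Let $T=k[[x_1,\ldots,x_d]]$ with maximal ideal $\nn$, and let
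$$R=\{(g_1,\ldots,g_e)\in T^e:g_i-g_1\in\nn^{Nm_i}\text{ for all }i\}.$$
This is a complete reduced equidimensional local ring of dimension $d$. It is finite over the diagonal copy of $T$ and has normalization $T^e$. Put
$$\fb=(x_1^{N+1})+(x_2,\ldots,x_d)\nn^{N-1},\qquad I=\nn^NR,\qquad J=\fb R .$$
The Newton polyhedron of $\fb$ is defined in $\RR^d_{\geq0}$ by $|\alpha|\geq N$ and $|\alpha|+\alpha_2+\cdots+\alpha_d\geq N+1$. So $\nn^{Nn}/\ov{\fb^n}$ has a basis of monomials $x^\alpha$ with $|\alpha|=Nn+j$, $j\geq0$ and $j+\alpha_2+\cdots+\alpha_d<n$. There are $\bn$ of them.

For an ideal $\mathfrak c$ of $T$ we have $\ov{\mathfrak cR}=R\cap\ov{\mathfrak c}\,T^e$. In the coordinates $g_1$, $g_i-g_1$ this is $\ov{\mathfrak c}\oplus\bigoplus_{i\geq2}(\ov{\mathfrak c}\cap\nn^{Nm_i})$. If $n\geq m_i$, the $i$th summand contributes $\bn$ to $\lm(\ov{I^n}/\ov{J^n})$. If $n<m_i$ it contributes nothing, because $\nn^{Nm_i}\subset\nn^{(N+1)n}\subset\fb^n$. Therefore
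$$\lm(\ov{I^n}/\ov{J^n})=\rho_n\bn\qquad\text{for all }n\geq1 .$$
\end{example}

\begin{example}
Equidimensionality is needed. Let $R=k[[x,y,z]]/(xy,xz)$, $I=\mm$ and $J=(x^2,y,z)$. Then $d=2$ and $\lm(I^n/J^n)=n<\binom{n+1}2$ for $n\geq2$, but $J$ is not a reduction of $I$.
\end{example}

The family in Example \ref{limits}(2) does not arise by saturation, so the following remains open.

\begin{question}\label{ques}
Is $\lm\big(H^0_\mm(R/\ov{J^n})\big)\big/\bn$ nondecreasing for every ideal $J$?
\end{question}

\section{reduction criteria from the multiplicity function}

In this section we remove the finite length hypothesis by localizing. For a finite $R$-module $M$ of dimension at most $d-h$, put
$$e_h(M)=\sum_{\height\pp=h}\lm(M_\pp)\,e(R/\pp).$$
As $R$ is equidimensional and catenary, this is the multiplicity $e(M)$ if $\dim M=d-h$, and it is zero otherwise.

\begin{theorem}\label{mult}
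Let $J\subset I$ be ideals of $R$.
\begin{enumerate}
\item Suppose $J$ is not a reduction of $I$ and $g=\height(\ov J:I)\geq1$. Then $\ov{I^n}/\ov{J^n}$ has dimension $d-g$ for all $n\geq1$, and $e(\ov{I^n}/\ov{J^n})\big/\binom{n+g-1}{g}$ is nondecreasing.
\item Suppose $J$ is proper, $h=\height J\geq1$, and $l(J_\pp)<\height\pp$ for all primes $\pp\supset J$ of height greater than $h$. Then $J$ is a reduction of $I$ if and only if
$$e_h(I^n/J^n)<\binom{n+h-1}{h}\quad\text{for some }n\geq1 .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Localizations of $R$ are formally equidimensional \cite[Appendix B]{SH}.

(1) The ideal $J^n_\pp$ is a reduction of $I^n_\pp$ exactly when $J_\pp$ is a reduction of $I_\pp$. So the support of $\ov{I^n}/\ov{J^n}$ is $V(\ov J:I)$ for all $n$. Apply Theorem \ref{mono} in $R_\pp$ for each prime $\pp\supset\ov J:I$ of height $g$, and sum with weights $e(R/\pp)$.

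(2) If $J$ is a reduction of $I$, then Corollary \ref{single}, applied at the primes of height $h$ containing $J$, gives $e_h(I^n/J^n)=O(n^{h-1})$. Conversely, suppose the inequality holds for some $n$. By Corollary \ref{single}, $I_\pp\subset\ov{J_\pp}$ for every prime $\pp\supset J$ of height $h$. By McAdam's theorem \cite{Mc} (see \cite[Section 5.4]{SH}), every associated prime $\pp$ of $R/\ov J$ satisfies $l(J_\pp)=\height\pp$. So all these primes have height $h$, and $I\subset\ov J$.
\end{proof}

The hypothesis in (2) holds for equimultiple ideals of positive height, which are treated in \cite{Ci}. It also holds for the ideals of analytic deviation one and positive height treated in \cite{Sa}. By measuring $I^n/J^n$ in the fixed dimension $d-h$, we avoid the additional conditions on $l(J)$, on the depth of $R/J$ and on the radicals of $J^n:I^n$ which are imposed there.

\end{document}
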